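# Gap profiles and minimal self-joinings of rank-one transformations with bounded parameters

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $T$ be a rank-one transformation with bounded cuts and spacers. We give a short proof that if $T$ is totally ergodic and not rigid then it has minimal self-joinings of all orders. The proof compares two step functions that cannot jump at the same point, and it treats all orders at once. It also yields the known criteria for rigidity of bounded rank-one maps and for isomorphism and disjointness of commensurate ones.

## 0. Introduction

The purpose of this note is to simplify the proof of the central theorem on bounded constructions in Danilenko's paper [Da], which is Theorem I there. The topological and descriptive results of [Da] are independent of it and are not discussed here.

**Theorem A.** *Let $T$ be a rank-one transformation with bounded parameters. If $T$ is totally ergodic and not rigid then $T$ has minimal self-joinings (MSJ) of all orders. Hence $T^a$ and $T^b$ are disjoint for all distinct positive integers $a,b$.*

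Spacers over the last subtower are allowed. Boundedness cannot be dropped [ChRo]. The theorem extends the result of del Junco, Rahe and Swanson on the Chacon map [dJRaSw], and we know of three earlier proofs.

- Ryzhikov [Ry] found the theorem and outlined a proof. He represents an ergodic joining as a local weak limit of powers of $T$, using [JadRRy]. He then distinguishes cases according to where these powers send the base of a tower.
- Gao and Hill [GaHi2] treat constructions without spacers over the last subtower. They rely on canonical generating sequences and on the rigidity criterion of [GaHi1].
- Danilenko gives a detailed proof of the general case. It combines a lemma on periods of spacer maps, a counting argument, repeated telescoping and an analysis of two types of generic points [Da, Lemma 4.4, Proposition 5.1, Theorem 5.3].

All three establish order 2 and obtain the higher orders from a general theorem. In [Da] this is the theorem of Glasner, Host and Rudolph [GlHoRu].

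Our proof occupies §§1–3. An orbit passes through the $n$-th tower again and again, with gaps between the passages. We take the height of the tower as the unit of time and let $n\to\infty$. The gap lengths then form a step function with steps of length one, the *gap profile*. Three observations finish the argument.

1. If $T$ is not rigid then a profile has infinitely many jumps.
2. For two points in different orbits, the limit can be taken so that their profiles never jump together.
3. Where the two profiles take different finite values, the joining acquires an extra invariance.

No telescoping, combinatorics of periods or representation of joinings by weak limits is needed. Further coordinates do not affect the argument, so [GlHoRu] is not needed either. The last sentence of Theorem A is a general property of maps with MSJ. As in [Da], we quote it from [dJRu].

Several ingredients are borrowed. Lemma 2.3 is a form of the block-shifting argument of [dJRaSw]; see also [Ru, Lemma 6.15]. The same source suggests looking at a stage where two points enter different subtowers, and deducing independence from an extra invariance. Lemma 1.2 is the easy half of [Da, Theorem G]. Comparing a passage with both passages that it overlaps has a precedent in [Ry], where the top and the bottom of a tower are examined in turn. What appears to be new is the profile and the jump argument, which replace the case analyses.

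In §4 the same tools give short proofs of [Da, Theorems G and J]. These extend results of [GaHi1] and [GaHi2]. The notation is explained in §1.1.

**Theorem B.** *A rank-one transformation with bounded parameters is rigid if and only if, for each $L$, the set $C_{n+1}+\dots+C_{n+L}$ is an arithmetic progression for infinitely many $n$.*

**Theorem C.** *Let $T$ and $T'$ be rank-one transformations with bounded parameters such that $h_n=h_n'$ eventually. Suppose that $T$ is not rigid.*

(i) *$T$ and $T'$ are isomorphic if and only if $C_n=C_n'$ eventually.*

(ii) *If $C_n\ne C_n'$ infinitely often and, for each $k>0$, at least one of $T^k$, $T'^k$ is ergodic, then $T$ and $T'$ are disjoint.*

## 1. Rank-one transformations and their joinings

### 1.1. Towers

A rank-one transformation $T$ of $(X,\mu)$ is determined by heights $h_n$ and sets
$$C_{n+1}\subset\{0,\dots,h_{n+1}-h_n\},\qquad n\ge0.$$
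Here $0\in C_{n+1}$, $\#C_{n+1}\ge2$, and distinct elements of $C_{n+1}$ differ by at least $h_n$. The $n$-th tower $X_n$ is a disjoint union of *levels* $[f]_n$, $0\le f<h_n$, of equal measure, and
$$T[f]_n=[f+1]_n\ \text{ if } f<h_n-1,\qquad [f]_n=\bigsqcup_{c\in C_{n+1}}[f+c]_{n+1}.\tag{1-1}$$
We write $f_n(x)=f$ if $x\in[f]_n$.

The towers increase to $X$, and finite unions of levels are dense in the measure algebra. Two points coincide if they share a level of $X_n$ for all large $n$. The measure $\mu$ is nonatomic, and $T$ is ergodic and aperiodic.

The parameters are *bounded* if the numbers of cuts and of spacers at each stage are bounded. Equivalently, there is an integer $R$ with
$$h_{n+1}\le Rh_n\quad\text{and}\quad h_{n+1}-h_n\#C_{n+1}\le R\qquad\text{for all }n.\tag{1-2}$$
We assume this throughout. Then $\mu$ is finite, and we normalize it to be a probability.

### 1.2. Blocks and gaps

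An *$n$-block* of a point $x$ is an integer interval $[a,a+h_n)$ such that $T^ax\in[0]_n$. The $n$-blocks are disjoint, and they cover exactly those times $t$ for which $T^tx\in X_n$. The *gap* between two consecutive $n$-blocks is the number of integers lying between them. Induction on $L$, using (1-1) and (1-2), gives two properties.

**(I)** Each $n$-block lies in an $(n+L)$-block. If an $(n+L)$-block begins at $a$ then the $n$-blocks in it begin at the points of $a+C_{n+1}+\dots+C_{n+L}$. Their number is between $2^L$ and $R^L$.

**(II)** These $n$-blocks cover all but at most $R+R^2+\dots+R^L$ points of the $(n+L)$-block.

### 1.3. Flat parameters

Recall that $T$ is *rigid* if $T^{p_L}\to\mathrm{Id}$ weakly for some sequence $p_L\to\infty$.

**Definition 1.1.** The parameters are *flat* if, for each $L$, the set $C_{n+1}+\dots+C_{n+L}$ is an arithmetic progression for infinitely many $n$.

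**Lemma 1.2.** *If the parameters are flat then $T$ is rigid.*

*Proof.* Given $L$, choose such an $n\ge L$, and let $p_L\ge h_n$ be the difference of the progression. A level of $X_n$ splits into at least $2^L$ levels of $X_{n+L}$. The map $T^{p_L}$ sends each of these, except the highest, onto the next. Hence $\mu(T^{p_L}A\setminus A)\le2^{-L}$ for every union $A$ of levels of $X_n$. It follows that $T^{p_L}\to\mathrm{Id}$. ∎

### 1.4. Joinings and generic points

An *$s$-fold self-joining* of $T$ is a probability $\lambda$ on $X^s$ that is invariant under $S:=T\times\dots\times T$ and has all one-dimensional marginals equal to $\mu$. An *off-diagonal* is the image of $\mu$ under a map $x\mapsto(T^{d_1}x,\dots,T^{d_l}x)$ with $l\ge1$. We say that $T$ has *MSJ of all orders* if every ergodic self-joining is, up to the order of coordinates, a product of off-diagonals.

Let $\lambda$ be ergodic. A *box* is a set $T^{k_1}A_1\times\dots\times T^{k_s}A_s$, where each $A_i$ is a level or $X$. A point $z\in X^s$ is *generic* if its forward $S$-orbit visits every box $A$ with frequency $\lambda(A)$. There are countably many boxes, so $\lambda$-a.e. point is generic. Subtracting two ergodic sums, we obtain
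$$\frac{\#\{t\in[uh_n,vh_n)\cap\mathbb Z : S^tz\in A\}}{(v-u)h_n}\longrightarrow\lambda(A)\tag{1-3}$$
for each generic $z$, each box $A$ and all reals $0\le u<v$.

The next lemma is classical.

**Lemma 1.3.** *Let $\lambda$ be a probability on $Y\times Z$ with marginals $\alpha$ and $\beta$. Let $Q$ be an ergodic transformation of $(Z,\beta)$. If $\mathrm{Id}\times Q$ preserves $\lambda$ then $\lambda=\alpha\times\beta$.*

*Proof.* By the ergodic theorem,
$$\lambda(A\times B)=\int 1_A(y)\,\frac1N\sum_{t=0}^{N-1}1_B(Q^tz)\,d\lambda\longrightarrow\alpha(A)\beta(B).\qquad∎$$

## 2. Gap profiles

In this section $\lambda$ is an ergodic $s$-fold self-joining, $s\ge2$, and $z=(x_1,\dots,x_s)$ is a generic point.

### 2.1. The profile of one coordinate

Let $x$ be a coordinate of $z$. For large $n$ we have $x\in X_n$. List the initial points of the $n$-blocks of $x$, starting with the block that contains $0$:
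$$-f_n(x)=a_0(n)<a_1(n)<\cdots.$$
The gap after the $j$-th block is $g_j(n):=a_{j+1}(n)-a_j(n)-h_n$.

**Definition 2.1.** An infinite set $\mathcal N\subset\mathbb N$ is *admissible* if, for every coordinate $x$ of $z$, the limits
$$\theta:=\lim_{n\in\mathcal N}\frac{a_0(n)}{h_n}\in[-1,0],\qquad g_j:=\lim_{n\in\mathcal N}g_j(n)\in\{0,1,\dots,\infty\}\quad(j\ge0)$$
exist. We call $\theta$ the *phase* of $x$. The *gap profile* of $x$ is the step function
$$\gamma(u):=g_j\quad\text{for }\ \theta+j\le u<\theta+j+1.$$
The phase and the profile of $x_i$ are denoted by $\theta_i$ and $\gamma_i$.

By the diagonal argument, every infinite subset of $\mathbb N$ contains an admissible set. If $g_j$ is finite then $g_j(n)=g_j$ for all large $n\in\mathcal N$. In the next two lemmas, $n$ runs through a fixed admissible set.

**Lemma 2.2.**

(i) *$a_j(n)/h_n\to\theta+j$ for each $j$.*

(ii) *$g_j=\infty$ for at most one $j$.*

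(iii) *If the sequence $(g_j)$ is eventually constant then the parameters are flat.*

*Proof.* (i) Fix $M$ and $m$. For $n\ge m$, every time outside the $n$-blocks is a visit to $X\setminus X_m$. These visits have frequency $\mu(X\setminus X_m)$, which tends to $0$ as $m\to\infty$. So the $n$-blocks miss only $o(h_n)$ points of $[0,Mh_n)$. Since $M$ is arbitrary, (i) follows by induction on $j$.

(ii) Suppose that $g_j=g_{j'}=\infty$ with $j<j'$, and choose $L$ with $2^L>j'-j$. By (II), for large $n$ each of these two gaps separates $n$-blocks belonging to different $(n+L)$-blocks. Hence the $n$-blocks numbered $j+1,\dots,j'$ include all the $n$-blocks of some $(n+L)$-block. By (I), $j'-j\ge2^L$, a contradiction.

(iii) The eventual value $g$ is finite by (ii). Fix $L$. For every large $n$ there are $2R^L$ consecutive $n$-blocks with all gaps equal to $g$. By (I), they include all the $n$-blocks of some $(n+L)$-block. Thus $C_{n+1}+\dots+C_{n+L}$ is an arithmetic progression with difference $h_n+g$. ∎

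### 2.2. Values of the profiles give invariances

**Lemma 2.3.** *Let $u>0$ lie outside $\bigcup_i(\theta_i+\mathbb Z)$, and suppose that all the values $k_i:=\gamma_i(u)$ are finite. Then $Q:=T^{k_1}\times\dots\times T^{k_s}$ preserves $\lambda$.*

*Proof.* Choose integers $j_i\ge0$ and a real $v$ such that
$$\theta_i+j_i<u<v<\theta_i+j_i+1\qquad\text{for all }i.$$
Let $n$ be large. By Lemma 2.2(i), each integer $t\in[uh_n,vh_n)$ lies in the $j_i$-th $n$-block of $x_i$. The gap after this block is $k_i$, so $t+h_n+k_i$ occupies the same position in the next block. That is, $T^tx_i$ and $T^{t+h_n+k_i}x_i$ lie in the same level of $X_n$.

Let $A$ be a fixed product of levels. For large $n$ its factors are unions of levels of $X_n$. Therefore
$$S^tz\in A\iff S^{t+h_n}z\in Q^{-1}A\qquad\text{for all integers }t\in[uh_n,vh_n).$$
Applying (1-3) to $[u,v)$ and to $[u+1,v+1)$, we get $\lambda(A)=\lambda(Q^{-1}A)$. Products of levels determine a measure with marginals $\mu$, because finite unions of levels are dense. ∎

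### 2.3. Different orbits give different phases

**Lemma 2.4.** *Suppose that the first two coordinates lie in different $T$-orbits $\lambda$-a.e. Then there are a generic point and an admissible set for which $\theta_1-\theta_2\notin\mathbb Z$.*

*Proof.* The measure of the set $\{x\in X_m: h_m/3\le f_m(x)\le2h_m/3\}$ tends to $1/3$. So the points that belong to infinitely many of these sets form a set of measure at least $1/3$. Choose a generic $z$ such that $x_1$ is one of these points and $x_2$ is not in the orbit of $x_1$.

For large $n$ put $D_n:=f_n(x_1)-f_n(x_2)$. Then $|D_m|\le2h_m/3$ for infinitely many $m$. The sequence $(D_n)$ is not eventually equal to a constant $d$, since that would give $x_1=T^dx_2$.

For each $m$ as above, let $n>m$ be the first index with $D_n\ne D_m$. Then $|D_{n-1}|\le2h_{n-1}/3$. By (1-1), $D_n-D_{n-1}$ is a difference of two distinct elements of $C_n$, so
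$$h_{n-1}\le|D_n-D_{n-1}|\le h_n-h_{n-1}.$$
Hence $h_{n-1}/3\le|D_n|\le h_n-h_{n-1}/3$, and (1-2) gives
$$\frac1{3R}\le\frac{|D_n|}{h_n}\le1-\frac1{3R}.$$
This holds for infinitely many $n$. Along an admissible set of such $n$ we have $0<|\theta_1-\theta_2|<1$. ∎

## 3. Minimal self-joinings of all orders

We keep the notation of §2.

**Proposition 3.1.** *Suppose that the parameters are not flat and that $\theta_1-\theta_2\notin\mathbb Z$ for some generic point and admissible set. Then $\lambda$ is invariant under a map $T^{k_1}\times\dots\times T^{k_s}$ with $k_1=0$ and $k_2\ne0$.*

*Proof.* By Lemma 2.2(ii), all the profiles are finite on a half-line $(u_0,\infty)$ with $u_0>0$. By Lemma 2.2(iii), $\gamma_1$ jumps at some point $w>u_0$. This point lies in $\theta_1+\mathbb Z$, hence not in $\theta_2+\mathbb Z$, so $\gamma_2$ is constant near $w$. Therefore $\gamma_1\ne\gamma_2$ on a short interval on one side of $w$. Apply Lemma 2.3 at a point $u$ of this interval outside $\bigcup_i(\theta_i+\mathbb Z)$, and compose the resulting map with $S^{-\gamma_1(u)}$. ∎

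*Proof of Theorem A.* By Lemma 1.2, the parameters are not flat. We show by induction on $s$ that every ergodic $s$-fold self-joining $\lambda$ is a product of off-diagonals. This is trivial for $s=1$, so let $s\ge2$.

Each set $\{x_j=T^dx_i\}$ with $i\ne j$ is $S$-invariant and thus has measure $0$ or $1$. If one of them has measure $1$, we delete the $j$-th coordinate and apply the induction hypothesis. We may therefore assume that the coordinates lie in pairwise different orbits a.e. By induction, the marginal of $\lambda$ on each proper subset of the coordinates is then a power of $\mu$.

By Lemma 2.4 and Proposition 3.1, $\lambda$ is invariant under some $T^{k_1}\times\dots\times T^{k_s}$ for which $J:=\{i:k_i\ne0\}$ is nonempty and proper. We claim that $\prod_{i\in J}T^{k_i}$ is ergodic for $\mu^J$.

If $\#J=1$, this is total ergodicity. If $\#J\ge2$ then $\mu\times\mu$ is a marginal of $\lambda$ and hence is ergodic. So $T$ is weakly mixing, and every product of its nonzero powers is ergodic.

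Lemma 1.3 now shows that $\lambda$ is the product of its marginals on $J$ and on the complement of $J$. Thus $\lambda=\mu^s$, and $T$ has MSJ of all orders.

Since $\mu$ is nonatomic, $\mu\times\mu$ is not a mixture of off-diagonals. By MSJ it is therefore ergodic, that is, $T$ is weakly mixing. Distinct positive powers of a weakly mixing transformation with MSJ are disjoint [dJRu, Corollary 6.5]. This gives the last assertion. ∎

## 4. Applications to rigidity and to commensurate transformations

### 4.1. The rigidity criterion

*Proof of Theorem B.* One implication is Lemma 1.2. Conversely, let $T$ be rigid. The closure of $\{T^n:n\in\mathbb Z\}$ in the Polish group $\operatorname{Aut}(X,\mu)$ has no isolated points, so it is uncountable. Choose an element $Q$ of it that is not a power of $T$.

Then $Q$ commutes with $T$, and the image $\lambda$ of $\mu$ under $x\mapsto(x,Qx)$ is an ergodic self-joining. Each set $\{x:Qx=T^dx\}$ is invariant and not conull, hence null. Suppose that the parameters are not flat. By Lemma 2.4 and Proposition 3.1, $\lambda$ is invariant under $\mathrm{Id}\times T^k$ for some $k\ne0$. Since $\lambda$ is carried by a graph, $T^k=\mathrm{Id}$, a contradiction. ∎

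### 4.2. Isomorphism and disjointness

Let $T$ and $T'$ be as in Theorem C, with a common constant $R$. The proofs of Lemmas 2.2 and 2.3 and of Proposition 3.1 need the coordinates to have the same heights for large $n$, but not the same sets $C_n$. Non-flatness is used only for the first coordinate. So these three statements also hold for ergodic joinings of $T$ with $T'$.

**Proposition 4.1.** *If $C_n\ne C_n'$ infinitely often then every ergodic joining $\lambda$ of $T$ and $T'$ is invariant under $\mathrm{Id}\times T'^k$ for some $k\ne0$.*

*Proof.* Suppose not, and fix a generic point $(x,x')$. Along every admissible set, the two phases agree modulo $1$ by Proposition 3.1. The two profiles are then finite and equal on a half-line, by Lemmas 2.2(ii) and 2.3.

Choose an infinite set $\mathcal N$ such that $C_{n+1}\ne C'_{n+1}$ for $n\in\mathcal N$, the number $r:=\#C_{n+1}$ is constant on $\mathcal N$, and both $\mathcal N$ and $\mathcal N+1$ are admissible. By (1-2), $h_{n+1}/h_n\to r$ along $\mathcal N$, and $\#C'_{n+1}=r$ for large $n\in\mathcal N$. Let $\gamma,\gamma'$ be the profiles along $\mathcal N$. Take $u_0>0$ such that $\gamma=\gamma'<\infty$ on $(u_0,\infty)$.

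Apply Lemma 2.2(i) along $\mathcal N+1$. It gives $(n+1)$-blocks of $x$ and $x'$ beginning at times $b_n$ and $b_n'$ such that $b_n/h_{n+1}$ and $b_n'/h_{n+1}$ have a common finite limit $w>u_0$.

An $n$-block of $x$ also begins at $b_n$, and $b_n/h_n\to rw$. By Lemma 2.2(i) along $\mathcal N$, we have $rw=\theta+j$ for some $j$, and $b_n=a_j(n)$ for large $n\in\mathcal N$. So the successive differences of $C_{n+1}$ are eventually
$$h_n+\gamma(rw+i),\qquad 0\le i\le r-2.$$
The same holds for $C'_{n+1}$ with $\gamma'$ in place of $\gamma$. Hence $C_{n+1}=C'_{n+1}$ for large $n\in\mathcal N$, a contradiction. ∎

*Proof of Theorem C.* (i) If $C_n=C_n'$ eventually, matching the levels of all sufficiently high towers defines an isomorphism. Conversely, the graph of an isomorphism carries an ergodic joining that is not invariant under $\mathrm{Id}\times T'^k$ for any $k\ne0$. By Proposition 4.1, $C_n=C_n'$ eventually.

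(ii) By Proposition 4.1, each ergodic joining is invariant under $\mathrm{Id}\times T'^k$ for some $k\ne0$, and hence also under $T^{k}\times\mathrm{Id}$. One of $T^k$, $T'^k$ is ergodic, so the joining is the product measure by Lemma 1.3. ∎
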